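\documentclass[11pt,leqno]{article}
\usepackage[vmargin=28mm,hmargin=35mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage{palatino}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{STr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
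\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}

\begin{document}

\title{Getzler Rescaling and the $K$-Theory\\ of the Tangent Groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Higson and Yi constructed a rescaled convolution algebra on the tangent groupoid whose supertraces are smooth in the deformation parameter, and they asked how it fits into $K$-theory. We shall show that no rescaled vector bundle with convergent supertraces can carry the $K$-theory class of the spinor Dirac operator. We shall then extend their supertraces to a larger algebra, obtained by adjoining the Dirac operator. For every closed manifold $M$ this leads to an algebra with smooth supertraces whose $K$-theory is exactly $K^0(T^*M)$, and on which the supertraces compute the analytic index.
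\end{abstract}

\section{Introduction}

This paper is concerned with a question of Higson and Yi \cite[Sec.~5.5]{HY19}: can Getzler's rescaling method \cite{Get83,BGV92} be made to work inside the $K$-theory of Connes' tangent groupoid \cite[Sec.~II.5]{Con94}? We shall prove that it cannot if rescaling means passing to the sections of a rescaled vector bundle. We shall also prove that it can, for every closed manifold and every elliptic symbol class, once the Dirac operator is adjoined to the rescaled algebra.

Let $M$ be a closed, connected Riemannian manifold of dimension $n\ge1$, and let $D$ be the Dirac operator of a graded Clifford module $E$ over $M$. The Schwartz algebra $\cC$ of the tangent groupoid, with coefficients in $E$, consists of families $a=(a_\lambda)_{0<\lambda\le1}$ of smoothing operators that degenerate to a symbol on $T^*M$ as $\lambda\to0$. Its $K$-theory is $K^0(T^*M)$, and the operator trace induces the analytic index
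\[
\Ind_a\colon K^0(T^*M)\longrightarrow\Z .
\]
But traces of elements of $\cC$ typically diverge like $\lambda^{-n}$, and so do the supertraces $\Str_\lambda(a)=\Str(a_\lambda)$. For the spinor bundle of an even-dimensional spin manifold, Higson and Yi used Getzler's filtration to single out a subalgebra $\cA\subseteq\cC$, and their main theorem is that on $\cA$ the supertraces extend smoothly to $\lambda=0$.

They also pointed out an obstacle to using $\cA$ in $K$-theory. The family $\lambda D$ does not act on $\cA$. The family $\lambda^2D$ does, but at $\lambda=0$ it becomes the fiberwise de Rham differential, which is not invertible modulo the algebra. Our starting point is that this differential acts in the same way from the left as from the right. So the \emph{commutator} with $\lambda D$ preserves $\cA$, and $\lambda D$ may be adjoined to it. In Section~\ref{sec-adjoin} we shall prove the following extension of the theorem of Higson and Yi. It requires no spin structure, no orientation, and no condition on the parity of $n$.

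\begin{theorem*}
The space $\cB=\cA+\lambda D\cdot\cA$ is an algebra, and it carries a supertrace $\Res$ such that
\[
\lambda\longmapsto\Str_\lambda(b)-\lambda^{-1}\Res(b)
\]
is smooth on $[0,1]$ for every $b\in\cB$. The residue vanishes on $\cA$, and also on a second subalgebra $\cD\subseteq\cB$. The family $\lambda D$ acts on $\cD$ and is invertible modulo $\cD$. Each of $\cA$ and $\cD$ is maximal among the subalgebras of $\cC[\lambda^{-1}]$ on which the supertraces stay bounded as $\lambda\to0$.
\end{theorem*}

To pair supertraces with $K$-theory we use the crossed product $\cR^\sharp=\cR\rtimes\Z/2$ of a graded algebra $\cR$ by its grading automorphism. The supertraces $\Str_\lambda$ on $\cR$ determine ordinary traces $T_\lambda$ on $\cR^\sharp$. The following is our main result, and it is proved in Section~\ref{sec-K}.

\begin{theorem*}
There is a graded subalgebra $\cG\subseteq\cD$, containing $\lambda\cA$ and the heat operators $\exp(-t\lambda^2D^2)$, on which $\lambda D$ acts and modulo which it is invertible, such that the principal symbol induces an isomorphism
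\[
K_0(\cG^\sharp)\stackrel\cong\longrightarrow K^0(T^*M).
\]
The traces $T_\lambda$ on $\cG^\sharp$ are smooth in $\lambda\in[0,1]$. Under the isomorphism, each of them, including $T_0$, is the analytic index.
\end{theorem*}

So $\cG$ has both the $K$-theory used by Connes and the convergent supertraces used by Getzler. It is not defined by a vector bundle over the tangent groupoid, and in Section~\ref{sec-obstruction} we shall show that this is unavoidable.

\begin{theorem*}
Let $\cR\subseteq\cC$ be the algebra of compactly supported sections of any rescaled bundle on which the supertraces stay bounded. Then the symbol class of every element of $K_0(\cR^\sharp)$ has Chern character concentrated in the top degree $2n$. For the rescaled spinor bundle of Higson and Yi,
\[
T_\lambda\bigl(K_0(\cA^\sharp)\bigr)=\tfrac12\chi(M)\,\Z ,
\]
where $\chi(M)$ is the Euler characteristic.
\end{theorem*}

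Let us place these results among earlier ones. The construction in \cite{HY19} has been extended to general deformations to the normal cone by Braverman and Haj Saeedi Sadegh \cite{BH22}, to Clifford modules over Lie groupoids with group actions by Haj Saeedi Sadegh, Liu, Loizides and Sanchez \cite{HLLS23}, and to weighted vector bundles by Hudson \cite{Hud23}. Ludewig and Yi \cite{LY20} placed the heat kernel in a completion of the rescaled algebra, and Landi \cite{Lan26} has given an abstract version of their argument. These works use rescaled bundles, or Rees algebras, to compute limits of supertraces. As far as we know, the $K$-theory question has remained open. In algebraic index theory \cite{Fed96,NT95} one keeps the full $K$-theory, but the trace has a pole of order $n$.

Several of our tools are borrowed. The algebra $\cA$ is a form of Getzler's symbol calculus \cite{Get83,BF90}. The parity argument that removes the pole is akin to the cancellation found by Bismut and Freed for the eta invariant \cite{BF86}. The lifting of idempotents is familiar from deformation quantization \cite{Fed96}, and the topological input is a version of Karoubi's Thom isomorphism \cite[Sec.~IV.5]{Kar78}.

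\section{The Rescaled Algebra}

In this section we shall describe $\cC$ and $\cA$ in a form that is suited to calculations with Taylor series in $\lambda$. Nothing here is essentially new. Throughout, $M$ is as in the introduction, $T^*M$ is identified with $TM$, ``graded'' means $\Z/2$-graded, $|a|$ is the degree of a homogeneous element, and brackets are graded commutators.

\subsection{Clifford Modules}

Fix a nonzero graded Hermitian vector bundle $E$ over $M$, with grading operator $\Gamma$. We assume given a Clifford action by odd, skew-adjoint endomorphisms $c(v)$ with $c(v)^2=-\|v\|^2$, and an even, unitary connection $\nabla$ that is compatible with $c$ and the Levi-Civita connection. The complexified exterior algebra bundle is an example on every $M$. Given a local orthonormal frame $e_1,\dots,e_n$, write $c_i=c(e_i)$, and write $c_I=c_{i_1}\cdots c_{i_d}$ for $I=\{i_1<\dots<i_d\}$. The Dirac operator is $D=\sum c_i\nabla_{e_i}$.

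Denote by $C\subseteq\End(E)$ the bundle of endomorphisms that graded-commute with the Clifford action, and put $\str(u)=\tr(\Gamma u)$.

\begin{lemma}\label{lem-clifford}
We have $\End(E)=\bigoplus_Ic_IC$. The supertrace vanishes on $c_IC$ unless $|I|=n$, and the form $\str(uv)$ pairs $c_IC$ perfectly with $c_{I'}C$, where $I'$ is the complement of $I$.
\end{lemma}

\begin{proof}
The maps $\iota_j(u)=(-1)^{|u|}c_juc_j^{-1}$ are commuting, involutive automorphisms with joint fixed algebra $C$. They act on $c_I$ by $-1$ if $j\in I$ and by $+1$ otherwise. So their joint eigenspaces are the spaces $c_IC$. Since $\str\circ\,\iota_j=-\str$, the supertrace vanishes on $c_IC$ if some $j$ is not in $I$. The last assertion now follows from the nondegeneracy of $\str(uv)$ on $\End(E)$.
\end{proof}

The subbundles $F_j=\bigoplus_{|I|\le j}c_IC$ form a parallel algebra filtration of $\End(E)$, and the associated graded algebra is $\wedge^*TM\mathbin{\hat\otimes}C$. We shall denote by $\str_n$ the functional on the latter that is induced by $\str$ on $F_n/F_{n-1}$ and is zero in the other degrees. We shall denote by $\nu$ the parallel $*$-automorphism of $\End(E)$ that is $(-1)^{|I|}$ on $c_IC$. Note that
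\begin{equation}\label{eq-nu}
\str\circ\,\nu=(-1)^n\str .
\end{equation}

We shall use three facts from \cite[Ch.~3]{BGV92}. Their proofs are local and do not depend on the parity of $n$.
\begin{enumerate}[\rm (i)]
\item In a local trivialization in which $\Gamma$ and the $c_i$ are constant, the connection form takes values in the Lie algebra
\[
\mathfrak g=\operatorname{span}\{c_jc_l:j<l\}\oplus C^{\ev}.
\]
Its two summands commute, and it is contained in $F_2$ and fixed pointwise by $\nu$.
\item The curvature $K(u,v)$ of $\nabla$ is $\frac14\sum_{j,l}\langle R(u,v)e_j,e_l\rangle c_jc_l$ plus an element of $C^{\ev}$.
\item The difference $D^2-\nabla^*\nabla$ is a section of $F_2$ (the Lichnerowicz formula).
\end{enumerate}

\subsection{The Schwartz Algebra of the Tangent Groupoid}

Let $\tau_{x,y}$ be parallel transport from $y$ to a nearby point $x$ along the shortest geodesic. Fix a smooth function $\varphi$ on $M{\times}M$ that equals $1$ near the diagonal and is supported where the distance is less than the injectivity radius. The letter $\cS$ will denote smooth sections that decrease rapidly, together with all their derivatives, along the fibers of $TM$.

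\begin{definition}
Denote by $\cI$ the space of families $(a_\lambda)_{0<\lambda\le1}$ of smoothing operators on $L^2(M,E)$ whose kernels extend smoothly to $M{\times}M{\times}[0,1]$ and vanish to infinite order at $\lambda=0$. Denote by $\cC$ the space of families whose kernels, modulo $\cI$, have the form
\[
a_\lambda(x,y)=\lambda^{-n}\varphi(x,y)\,\tau_{x,y}\,k(X,y,\lambda),\qquad x=\exp_y(\lambda X),
\]
where $k$ is a smooth function from $[0,1]$ to $\cS(TM,\End E)$. The Taylor series $k_a=\sum_j\lambda^jk_j$ of $k$ at $\lambda=0$ will be called the \emph{series} of $a$.
\end{definition}

This is the Schwartz algebra of the tangent groupoid \cite{CR08}, over $[0,1]$ and with coefficients in $E$. It is a graded $*$-algebra, and $\cI$ is an ideal. By Borel's lemma, $a\mapsto k_a$ identifies $\cC/\cI$ with the space of all formal power series with coefficients in $\cS(TM,\End E)$. The \emph{principal symbol}
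\[
\sigma(a)(y,\xi)=\int_{T_yM}e^{-i\langle\xi,X\rangle}k_0(X,y)\,dX
\]
is a homomorphism onto $\cS(T^*M,\End E)$, with its pointwise product, and its kernel is $\lambda\cC$.

We need three formulas, each obtained by a change of variables in the kernels. Fix $y$ and omit it from the notation. For small $u,v\in T_yM$ put $x=\exp_yu$ and $z=\exp_yv$, and define
\[
H(u,v)=\tau_{y,x}\tau_{x,z}\tau_{z,y},\qquad
w(u,v)=\tau_{y,z}\exp_z^{-1}(x).
\]
Thus $w(u,v)=u-v$ up to terms of higher order. Let $J(v)\,dv$ be the Riemannian measure in normal coordinates. Let $k^v$ be the function on $T_yM$ obtained from $k(\,\cdot\,,z,\lambda)$ by parallel transport from $z$ to $y$. Then
\begin{align}
k_{ab}(X)&=\int_{T_yM}H(\lambda X,\lambda Y)\,
k_a^{\lambda Y}\bigl(\lambda^{-1}w(\lambda X,\lambda Y)\bigr)\,k_b(Y)\,J(\lambda Y)\,dY,\label{eq-product}\\
k_{a^*}(X)&=k_a^{\lambda X}(-X)^*,\label{eq-adjoint}
\end{align}
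where the right-hand sides are to be expanded in powers of $\lambda$.

Next, choose the frame $e_i$ to be parallel along geodesics from $y$, and trivialize $E$ in the same way. Then the $c_i$ are constant, and $\lambda\nabla_{e_i}$ acts on series as
\begin{equation}\label{eq-nabla}
\sum_lp_{il}(\lambda X)\,\partial_l+\lambda\,\omega_i(\lambda X).
\end{equation}
Here $\partial_l=\partial/\partial X_l$, the $p_{il}$ are scalar functions with $p_{il}(0)=\delta_{il}$, and $\omega_i$ is a $\mathfrak g$-valued function with $\omega_i(u)=\frac12K(u,e_i)+O(\|u\|^2)$. See \cite[Prop.~1.18]{BGV92}. From now on we shall write
\[
Q=\lambda D .
\]
Multiplication by $Q$ on either side preserves $\cC$ and $\cI$, and $\sigma(Qa)=ic(\xi)\sigma(a)$.

\subsection{Getzler Symbols}

\begin{definition}
A series $\sum\lambda^jk_j$ is \emph{admissible} if each $k_j$ takes values in $F_j$. The \emph{rescaled algebra} $\cA$ consists of the elements of $\cC$ whose series is admissible. The \emph{Getzler symbol} of $a\in\cA$ is
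\[
\gamma(a)=\sum_{j=0}^n\,(k_j\bmod F_{j-1})\in\cS(TM,\wedge^*TM\mathbin{\hat\otimes}C).
\]
\end{definition}

The map $\gamma$ is surjective, its kernel is $\lambda\cA$, and $\lambda^n\cC\subseteq\cA$. When $E$ is the spinor bundle of an even-dimensional spin manifold, the sections $\lambda^{|I|}\tau_{x,y}c_I$ are a local frame for the bundle $\mathbb S$ of \cite[Sec.~3]{HY19}. So in that case $\cA$ consists of the rapidly decreasing sections of $\mathbb S$, and it contains the restriction of $C_c^\infty(\mathbb TM,\mathbb S)$ to $[0,1]$.

By Lemma~\ref{lem-clifford}, the following bilinear form on Getzler symbols is nondegenerate:
\begin{equation}\label{eq-pairing}
\langle\phi,\psi\rangle=\int_M\int_{T_yM}\str_n\bigl(\phi(-Y)\psi(Y)\bigr)\,dY\,dy .
\end{equation}

\begin{proposition}[Compare \cite{HY19}]\label{prop-A}
The space $\cA$ is a graded $*$-subalgebra of $\cC$. If $a,b\in\cA$, then $\Str_\lambda(a)$ extends smoothly to $\lambda=0$, and
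\[
\gamma(a^*)(X)=\gamma(a)(-X)^*,\qquad\Str_0(ab)=\langle\gamma(a),\gamma(b)\rangle .
\]
\end{proposition}

\begin{proof}
The holonomy $H$ lies in the group generated by $\mathfrak g$. So near the origin it has the form $\exp(\eta(u,v))h(u,v)$, with $\eta$ in the first summand of $\mathfrak g$ and $h$ in $C^{\ev}$. Since $H(u,0)=H(0,v)=1$, the function $\eta$ vanishes to second order. Hence $H(\lambda X,\lambda Y)$ is admissible. The filtration is parallel, so \eqref{eq-product} and \eqref{eq-adjoint} show that $\cA$ is a $*$-algebra, and they give the formula for $\gamma(a^*)$.

For any $a\in\cC$, the function $\lambda^n\str a_\lambda(y,y)$ is smooth on $M{\times}[0,1]$, with Taylor series
\begin{equation}\label{eq-str-series}
\sum_j\lambda^j\str k_j(0,y).
\end{equation}
If $a\in\cA$, then the terms with $j<n$ vanish, which proves smoothness. For the last formula put $X=0$ in \eqref{eq-product}, where $H(0,v)=1$ and $w(0,v)=-v$, and take the coefficient of $\lambda^n$ modulo $F_{n-1}$.
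\end{proof}

\section{Adjoining the Dirac Operator}\label{sec-adjoin}

In this section we shall construct the algebras $\cB$, $\cD$ and $\cG$, and prove the first theorem of the introduction.

\subsection{The Commutator with the Dirac Operator}

Denote by $d=\sum e_i\wedge\partial_i$ the de Rham differential along the fibers of $TM$, acting on Getzler symbols.

\begin{lemma}\label{lem-multipliers}
The algebra $\cA$ is stable under multiplication on either side by sections of $C$, by $\lambda c(v)$ for a vector field $v$, by $Q^2$, and by $\lambda Q$. For homogeneous $a\in\cA$,
\begin{equation}\label{eq-derham}
\gamma(\lambda Q\,a)=d\gamma(a)\quad\text{and}\quad
\gamma(a\,\lambda Q)=(-1)^{|a|}d\gamma(a).
\end{equation}
\end{lemma}

\begin{proof}
By taking adjoints, it suffices to prove stability on the left. For sections of $C$ and for $\lambda c(v)$ it is clear. The operator \eqref{eq-nabla} preserves admissibility, because $\lambda\omega_i(\lambda X)$ takes values in $F_2$ and is divisible by $\lambda^2$. This settles $\lambda Q=\sum(\lambda c_i)(\lambda\nabla_{e_i})$, and by the Lichnerowicz formula it settles $Q^2$ too.

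The operator \eqref{eq-nabla} acts on Getzler symbols as
\[
\partial_i+\tfrac18\sum_{j,l}\langle R(X,e_i)e_j,e_l\rangle\,e_j\wedge e_l .
\]
By the first Bianchi identity, $\sum_{i,j,l}\langle R(X,e_i)e_j,e_l\rangle\,e_i\wedge e_j\wedge e_l=0$. This gives the first formula in \eqref{eq-derham}. For the second, write $a\,\lambda Q=(\lambda Q\,a^*)^*$ and $\phi=\gamma(a)$. By Proposition~\ref{prop-A}, and since $e_i^*=-e_i$,
\[
\gamma(a\,\lambda Q)(X)=\Bigl(-\sum_ie_i\,(\partial_i\phi)(X)^*\Bigr)^*
=\sum_i(\partial_i\phi)(X)\,e_i .
\]
Each $e_i$ is graded-central in $\wedge^*TM\mathbin{\hat\otimes}C$, so this is $(-1)^{|a|}d\phi(X)$.
\end{proof}

\begin{proposition}\label{prop-B}
We have $[Q,\cA]\subseteq\cA$. The space
\[
\cB=\cA+Q\cA
\]
is a graded $*$-subalgebra of $\cC$, with $\lambda\cB\subseteq\cA$. It is stable under multiplication on either side by $Q$ and by sections of $C$.
\end{proposition}

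\begin{proof}
By \eqref{eq-derham}, the element $[\lambda Q,a]\in\cA$ has Getzler symbol zero, and so it lies in $\lambda\cA$. Hence $[Q,a]\in\cA$. It follows that $\cB=\cA+\cA Q$, so that $\cB$ is self-adjoint and is an $\cA$-bimodule. Since $Q^2\cA\subseteq\cA$, we have $Q\cB\subseteq\cB$, and so $\cB$ is an algebra. The inclusion $\lambda\cB\subseteq\cA$ is part of Lemma~\ref{lem-multipliers}. Finally, if $g$ is a section of $C$, then $[Q,g]=\sum\lambda c_i\nabla_{e_i}g$ multiplies $\cA$ into itself, and therefore $g\cB\subseteq\cB$.
\end{proof}

\subsection{A Reflection}

Define an involution $\alpha$ of $\cC/\cI$ by the following formula on series:
\begin{equation}\label{eq-alpha}
(\alpha k)(X,y,\lambda)=\nu\bigl(k(-X,y,-\lambda)\bigr).
\end{equation}
In this section all the spaces to which we apply $\alpha$ contain $\cI$, and we shall omit the quotient from the notation. We shall call a Getzler symbol \emph{symmetric} if $\phi(-X)=\phi(X)$ and \emph{antisymmetric} if $\phi(-X)=-\phi(X)$.

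\begin{lemma}\label{lem-alpha}
The map $\alpha$ is a grading-preserving $*$-automorphism, and $\alpha(\lambda a)=-\lambda\alpha(a)$. It commutes with multiplication by $Q$ and by sections of $C$, and it preserves $\cA$ and $\cB$. Every symmetric Getzler symbol is the symbol of an element of $\cA$ that is fixed by $\alpha$.
\end{lemma}

\begin{proof}
The substitution $(X,Y,\lambda)\mapsto(-X,-Y,-\lambda)$ fixes $\lambda X$ and $\lambda Y$, and it changes the sign of $\lambda^{-1}w(\lambda X,\lambda Y)$. The automorphism $\nu$ is parallel, and it fixes $H$. So $\alpha$ is compatible with \eqref{eq-product} and \eqref{eq-adjoint}.

Conjugation by $\alpha$ changes the sign of the operator \eqref{eq-nabla}, and also the sign of $c_i$. So $\alpha$ commutes with left multiplication by $Q$. A section $g$ of $C$ acts on series as $g(\lambda X)$, which commutes with $\alpha$ as well. Right multiplications are handled by adjoints. Clearly $\alpha$ preserves admissibility, and hence it preserves $\cA$ and $\cB$. Finally, if $\sum e_I\phi_I(X)$ is symmetric, then the series $\sum\lambda^{|I|}c_I\phi_I(X)$ is fixed by $\alpha$.
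\end{proof}

\begin{definition}
Denote by $\Sigma\subseteq\cS(T^*M,\End E)$ the algebra of symbols $h_0+ic(\xi)h_1$, where $h_0,h_1\in\cS(T^*M,C)$ depend only on $y$ and $\|\xi\|$. Define
\[
\cD=\{\,b\in\cB:\alpha(b)-b\in\lambda\cB\,\}
\quad\text{and}\quad
\cG=\{\,b\in\cD:\sigma(b)\in\Sigma\,\}.
\]
\end{definition}

\begin{proposition}\label{prop-G}
The spaces $\cD$ and $\cG$ are graded $*$-algebras, stable under multiplication on either side by $Q$ and by sections of $C$. Moreover $\sigma(\cG)=\Sigma$, and
\[
\lambda^{n+1}\cC\subseteq\lambda\cA\subseteq\lambda\cB\subseteq\cG\subseteq\cD\subseteq\cB\subseteq\lambda^{-1}\cA .
\]
\end{proposition}

\begin{proof}
The space $\lambda\cB$ is an $\alpha$-invariant ideal of $\cB$ on which $\sigma$ vanishes. So everything except the equality $\sigma(\cG)=\Sigma$ follows from Proposition~\ref{prop-B} and Lemma~\ref{lem-alpha}. Given $h_0$ and $h_1$, choose $a_j\in\cC$ whose series has only a constant term, namely the inverse Fourier transform of $h_j$. Then $a_j$ lies in $\cA$ and is fixed by $\alpha$. So $a_0+Qa_1$ lies in $\cG$, and its principal symbol is $h_0+ic(\xi)h_1$.
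\end{proof}

\subsection{Supertraces}

For $b\in\cB$, with series $\sum\lambda^jk_j$, define
\[
\Res(b)=\int_M\str k_{n-1}(0,y)\,dy .
\]

\begin{theorem}\label{thm-smooth}
If $b\in\cB$, then $\Str_\lambda(b)-\lambda^{-1}\Res(b)$ extends to a smooth function of $\lambda\in[0,1]$. These functionals, and $\Res$, are supertraces on $\cB$. If $b\in\cA$ or $b\in\cD$, then $\Res(b)=0$, and indeed the pointwise supertrace $\str b_\lambda(y,y)$ extends smoothly to $M{\times}[0,1]$.
\end{theorem}

\begin{proof}
Since $\lambda b\in\cA$, each $k_j$ takes values in $F_{j+1}$. So the terms of \eqref{eq-str-series} with $j<n-1$ vanish. It follows that $\str b_\lambda(y,y)-\lambda^{-1}\rho(b)(y)$ is smooth on $M{\times}[0,1]$, where
\[
\rho(b)(y)=\str k_{n-1}(0,y).
\]
The functional $\Res$ is a supertrace because it is the limit of $\lambda\Str_\lambda$ as $\lambda\to0$. Now $\rho$ vanishes on $\cA$, and hence on $\lambda\cB$. By \eqref{eq-nu} and \eqref{eq-alpha},
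\[
\rho(\alpha b)=(-1)^{n-1}(-1)^n\rho(b)=-\rho(b).
\]
If $b\in\cD$, then also $\rho(\alpha b)=\rho(b)$, and so $\rho(b)=0$.
\end{proof}

\subsection{Ellipticity}

The following is essentially Getzler's theorem on the heat kernel. We shall prove it in the appendix, Section~\ref{sec-heat}.

\begin{proposition}\label{prop-heat}
The families $e^{-tQ^2}$, for $t>0$, and $\int_{1/2}^{3/2}e^{-tQ^2}dt$ belong to $\cA$, and their series are fixed by $\alpha$. Their principal symbols are obtained by replacing $Q^2$ with $\|\xi\|^2$. In particular, they belong to $\cG$.
\end{proposition}

Here is the counterpart, for our algebras, of the parametrix theorem that was observed in \cite[Sec.~5.5]{HY19} to fail for $\cA$.

\begin{theorem}\label{thm-elliptic}
Put $L=Q^2+e^{-Q^2}$ and $P=QL^{-1}$. Each of $\cB$, $\cD$ and $\cG$ is stable under multiplication on either side by $P$, and
\[
1-PQ=1-QP\in\cG .
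\]
\end{theorem}

\begin{proof}
We have $1-PQ=L^{-1}e^{-Q^2}$, and $L$ is self-adjoint. So it suffices to show that left multiplication by $L^{-1}$ preserves the three algebras. Put $\ell(s)=s+e^{-s}$. All the derivatives of $1/\ell$ are bounded on $[0,\infty)$. By the spectral theorem, $L^{-1}$ is therefore a family of operators on $C^\infty(M,E)$ that is smooth in $\lambda\in[0,1]$. Hence $L^{-1}\cI\subseteq\cI$.

Left multiplication by $L$ commutes with $\lambda$, and on principal symbols it is multiplication by $\ell(\|\xi\|^2)$, which is a bijection of the Schwartz space. Solving order by order, we find that $L$ is bijective on $\cC/\cI$. Hence $L^{-1}\cC\subseteq\cC$.

Suppose now that $b\in\cC$ and $Lb\in\cA$. We claim that $b\in\cA$. Assume inductively that the coefficients $k_i$ of $b$ take values in $F_i$ for $i<j$, and choose $b'\in\cA$ with series $\sum_{i<j}\lambda^ik_i$. Since $L\cA\subseteq\cA$, the element $L(b-b')$ lies in $\cA$. The Fourier transform of its coefficient of $\lambda^j$ is $\ell(\|\xi\|^2)\widehat k_j$. So $k_j$ takes values in $F_j$, which proves the claim.

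Thus $L^{-1}$ preserves $\cA$. It commutes with $Q$ and $\lambda$, so it preserves $\cB$ and $\lambda\cB$. It commutes with $\alpha$ because $L$ does, so it preserves $\cD$. Finally, division by $\ell(\|\xi\|^2)$ preserves $\Sigma$, so $L^{-1}$ preserves $\cG$.
\end{proof}

\subsection{Maximality}

We shall now show that neither $\cA$ nor $\cD$ can be enlarged without losing the smoothness in Theorem~\ref{thm-smooth}.

\begin{theorem}\label{thm-maximal}
Let $\cR$ be $\cA$ or $\cD$, and let $b\in\cC[\lambda^{-1}]$. If $\Str_\lambda(ba)$ is bounded as $\lambda\to0$ for every $a\in\cR$, then $b\in\cR$. In particular, the supertraces are unbounded on every strictly larger subalgebra of $\cC[\lambda^{-1}]$.
\end{theorem}

\begin{proof}
Let $\cR=\cA$. If $b\notin\cA$, then there is a least $m\ge1$ with $\lambda^mb\in\cA$, and $\gamma(\lambda^mb)\ne0$. Since \eqref{eq-pairing} is nondegenerate, there is $a\in\cA$ with $\Str_0(\lambda^mba)\ne0$. Then $\Str_\lambda(ba)$ is unbounded.

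The case $\cR=\cD$ needs two remarks. First, symmetric and antisymmetric symbols are orthogonal for \eqref{eq-pairing}, so the form is nondegenerate on each type. Second, if $\phi$ is antisymmetric and $d\phi=0$, then $\phi=d\psi$ for some symmetric $\psi$. Indeed, the top-degree part of $\phi$ has integral zero over each fiber, so $\phi$ is exact by the Poincar\'e lemma. (The usual homotopy operators for compactly supported forms on $\R^n$ preserve rapid decrease and smoothness in parameters, and local primitives are patched by a partition of unity on $M$.) Since $d$ exchanges the two types, we may take $\psi$ to be symmetric.

Now let $b$ satisfy the hypothesis for $\cD$. We are free to subtract elements of $\cD$ from $b$. The algebra $\cD$ contains $\lambda\cA$ and $\lambda Q\cA$, so by the first case $\lambda b$ and $\lambda bQ$ lie in $\cA$. Put $\phi=\gamma(\lambda b)$. Then $\gamma(\lambda b\cdot\lambda Q)=0$, and so $d\phi=0$ by \eqref{eq-derham}. Testing $b$ against the $\alpha$-fixed elements of $\cA$ shows that $\phi$ is orthogonal to all symmetric symbols, and hence is antisymmetric. So $\phi=d\gamma(a)$ for some $\alpha$-fixed $a\in\cA$. Then $Qa\in\cD$ and $b-Qa\in\cA$.

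We may therefore assume that $b\in\cA$. After subtracting an $\alpha$-fixed element of $\cA$, we may also assume that $\gamma(b)$ is antisymmetric. Now test $b$ against $Qa$, for $\alpha$-fixed $a\in\cA$. This shows that the symmetric symbol $\gamma(b\,\lambda Q)$ is orthogonal to all symmetric symbols, and hence is zero. So $\gamma(b)$ is closed, and it equals $d\gamma(a')$ for some $a'\in\cA$. Then $b-\lambda Qa'\in\lambda\cA$, and therefore $b\in\lambda\cB\subseteq\cD$.
\end{proof}

\section{\texorpdfstring{$K$}{K}-Theory and the Analytic Index}\label{sec-K}

In this section we shall compute the $K$-theory of $\cG^\sharp$. Here $K_0$ is algebraic $K$-theory, and $\cR^+$ is the algebra $\cR$ with a unit adjoined.

\subsection{Crossed Products and Traces}

If $\cR$ is a graded algebra, then $\cR^\sharp$ consists of the sums $a+b\epsilon$ with $a,b\in\cR$, subject to $\epsilon^2=1$ and $\epsilon a=(-1)^{|a|}a\epsilon$. Modules over $\cR^\sharp$ on which $\epsilon$ acts compatibly are graded modules over $\cR$. For graded subalgebras of $\cC$ there are two homomorphisms
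\[
\pi_\pm\colon\cR^\sharp\longrightarrow\cC,\qquad\pi_\pm(a+b\epsilon)=a\pm b\Gamma ,
\]
and together they identify $\cC^\sharp$ with $\cC\oplus\cC$. We shall use the same notation for principal symbols. For $\lambda>0$ define a trace on $\cR^\sharp$ by
\[
T_\lambda(a+b\epsilon)=\Str_\lambda(b)
=\tfrac12\Tr\bigl(\pi_+(a+b\epsilon)_\lambda\bigr)-\tfrac12\Tr\bigl(\pi_-(a+b\epsilon)_\lambda\bigr).
\]
By Theorem~\ref{thm-smooth}, these traces extend smoothly to $\lambda=0$ on $\cA^\sharp$, $\cD^\sharp$ and $\cG^\sharp$.

The algebra $\cS(T^*M,\End E)$ is stable under holomorphic functional calculus in its $C^*$-completion, and its $K_0$-group is $K^0(T^*M)$ by Morita equivalence. So the maps $\sigma\circ\pi_\pm$ induce homomorphisms
\[
\sigma_\pm\colon K_0(\cR^\sharp)\longrightarrow K^0(T^*M).
\]
Connes' theorem \cite[Sec.~II.5]{Con94} says that for every $\lambda>0$ the operator trace of a class in $K_0(\cC)$ is the analytic index of its principal symbol. Therefore
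\begin{equation}\label{eq-connes}
T_\lambda(x)=\tfrac12\Ind_a\bigl(\sigma_+(x)-\sigma_-(x)\bigr)
\qquad\bigl(x\in K_0(\cR^\sharp),\ \lambda>0\bigr).
\end{equation}

\subsection{Lifting Idempotents}

\begin{lemma}\label{lem-lift}
Let $\cR$ be a graded subalgebra of $\cC$ that contains $\lambda^N\cC$ for some $N$.
\begin{enumerate}[\rm (i)]
\item Let $e$ be a matrix over $(\cR^\sharp)^+$ such that $e^2-e$ has entries in $\lambda^m\cC^\sharp$, where $m\ge1$. Then there is an idempotent matrix over $(\cR^\sharp)^+$ that is congruent to $e$ modulo $\lambda^m\cC^\sharp$.
\item The principal symbol induces an isomorphism $K_0(\cR^\sharp)\cong K_0(\sigma(\cR)^\sharp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $r=e^2-e$, so that $(2e-1)^2=1+4r$, and consider the formula
\begin{equation}\label{eq-correct}
2e'-1=(2e-1)(1+4r)^{-1/2}.
\end{equation}
The power series in $r$ converges $\lambda$-adically modulo $\cI^\sharp$. Its partial sums have entries in $(\cR^\sharp)^+$, and so do its tails, because $\lambda^N\cC\subseteq\cR$. So \eqref{eq-correct} reduces us to the case where $r$ has entries in $\cI^\sharp$.

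In that case $\|r_\lambda\|<1/4$ on some interval $[0,\lambda_0]$, and there the series converges in norm. Write $(1+4r)^{-1/2}=1-2r+r\,g(r)\,r$. The family $g(r_\lambda)$ is smooth in the operator norm. So on $[0,\lambda_0]$ the formula \eqref{eq-correct} defines an idempotent $e'$ such that $e'-e$ has smooth kernels that vanish to infinite order at $\lambda=0$. Choose a smooth map $\beta\colon[0,1]\to[0,\lambda_0]$ that is the identity near $0$ and is positive on $(0,1]$. Then $e'_{\beta(\lambda)}$ is an idempotent that is congruent to $e$ modulo $\cI^\sharp$.

(ii) Surjectivity follows from (i), with $m=1$. Let $\cJ=\cR^\sharp\cap\lambda\cC^\sharp$ be the kernel of the symbol map. By the half-exactness of $K_0$, injectivity will follow if $K_0(\cJ/\cI^\sharp)=0$ and $K_0(\cI^\sharp)=0$.

An idempotent $e$ over $(\cJ/\cI^\sharp)^+$ is conjugate to its scalar part $e_0$ by the element $ee_0+(1-e)(1-e_0)$, which is invertible by a geometric series. An idempotent over $(\cI^\sharp)^+$ is a smooth path $e_\lambda$ that starts at its scalar part $e_0$. It equals $u_\lambda e_0u_\lambda^{-1}$, where $\dot u=(\dot ee-e\dot e)u$ and $u_0=1$. The Dyson series for $u$ and $u^{-1}$ show that $u-1$ and $u^{-1}-1$ have entries in $\cI^\sharp$. So both groups vanish.
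\end{proof}

\subsection{The Algebra of Principal Symbols}

By Lemma~\ref{lem-lift} and Proposition~\ref{prop-G}, it remains to compute $K_0(\Sigma^\sharp)$. The idea of describing graded $K$-theory by means of functions of one odd variable is standard; see for instance \cite{HKT98}.

Let $r$ be the coordinate on $\R$, and grade $\cS(\R)$ by even and odd functions. Put $\Pi_\pm=(1\pm\epsilon)/2$ and
\[
s=e^{-r^2},\qquad q_1=r\int_{1/2}^{3/2}e^{-tr^2}dt,\qquad q_2=re^{-r^2/2}.
\]
Since $q_1q_2=s-s^2$, the element
\begin{equation}\label{eq-CM}
e(r)=\Pi_+s+\Pi_-(1-s)+\Pi_+q_1+\Pi_-q_2
\end{equation}
of $(\cS(\R)^+)^\sharp$ is an idempotent, and $e(r)-\Pi_-\in\cS(\R)^\sharp$. This is the index idempotent of Connes and Moscovici \cite{CM90}. If we substitute $ic(\xi)$ for $r$ and $\Gamma$ for $\epsilon$, then $[e]-[\Pi_-]$ becomes the difference class of $ic(\xi)\colon E^+\to E^-$.

\begin{proposition}\label{prop-thom}
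The homomorphism $\pi_+$ induces an isomorphism from $K_0(\Sigma^\sharp)$ to $K^0(T^*M)$. The map induced by $\pi_-$ is its negative.
\end{proposition}

\begin{proof}
Let $C'=C^{\ev}\oplus C^{\odd}\Gamma$ be the ordinary commutant of the Clifford action. The element $\Gamma\epsilon$ is central in $\End(E)^\sharp$, and its square is $1$. By Whitney's theorem on even smooth functions, the formula
\[
f(r)\,g\longmapsto f(ic(\xi))\,(g^{\ev}+g^{\odd}\Gamma\epsilon)
\]
defines an isomorphism
\[
\cS(\R{\times}M,C')\rtimes\Z/2\stackrel\cong\longrightarrow\Sigma^\sharp .
\]
Here $\epsilon$ acts by $r\mapsto-r$ and by conjugation with $\Gamma$. This algebra is stable under holomorphic functional calculus in $C_0(\R{\times}M,C')\rtimes\Z/2$, so we may pass to $C^*$-completions. The homomorphism $\pi_+$ is given by
\[
r\mapsto ic(\xi),\qquad g\mapsto g,\qquad\epsilon\mapsto\Gamma ,
\]
and the conjugate of $\pi_-$ by $\Gamma$ is given by
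\[
r\mapsto-ic(\xi),\qquad g\mapsto g,\qquad\epsilon\mapsto-\Gamma .
\]
In the direct sum of these two homomorphisms, replace the image of $r$ by
\[
\begin{pmatrix}ic(\xi)&t\\t&-ic(\xi)\end{pmatrix},\qquad0\le t<\infty .
\]
This matrix is self-adjoint, commutes with $C'$, and anticommutes with $\operatorname{diag}(\Gamma,-\Gamma)$. Its square is $\|\xi\|^2+t^2$. We obtain a homotopy from the direct sum to zero, and this proves the second assertion.

For the first assertion we shall show that $\pi_+$ is an isomorphism on both $K_0$ and $K_1$. It is $C(M)$-linear. Filter $M$ by the skeleta of a triangulation. Over each open cell the bundles are trivial, and $\pi_+$ is a suspension of the corresponding homomorphism over a point. By the five lemma it therefore suffices to treat a point $y$. Let $S$ be an irreducible module over the Clifford algebra of $T_yM$, with action $c_S$.

Suppose that $n$ is even. Then $E_y=S\otimes V$, with $\Gamma=\Gamma_S\otimes\Gamma_V$ and $C'_y=\End(V)$. After replacing $\epsilon$ by $\epsilon\Gamma_V$, we find that $\pi_+$ is the tensor product of the identity on $\End(V)$ with
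\[
C_0(\R)\rtimes\Z/2\longrightarrow C_0(\R^n,\End S).
\]
The source is the algebra of functions in $C_0([0,\infty),M_2(\C))$ that are diagonal at $0$. By the six-term sequence its $K_1$-group is zero, and evaluation at $0$ identifies its $K_0$-group with the multiples of $[\Pi_+]-[\Pi_-]$. Since $e(0)=\Pi_+$, the class $[e(r)]-[\Pi_-]$ is a generator. Its image is the class of $ic_S(\xi)\colon S^+\to S^-$, which generates $K^0(\R^n)$ \cite{ABS64}. Also $K^1(\R^n)=0$.

Suppose that $n$ is odd. Then $E_y=(S\otimes V)\oplus(S\otimes V)$. The Clifford action is $c_S$ on one summand and $-c_S$ on the other, and $\Gamma$ exchanges the two. So $C'_y=\End(V)\oplus\End(V)$, and the crossed product is $M_2(C_0(\R,\End V))$. On the full corners cut out by the first summand, $\pi_+$ is the tensor product of the identity on $\End(V)$ with
\[
C_0(\R)\longrightarrow C_0(\R^n,\End S),\qquad f\longmapsto f(ic_S(\xi)).
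\]
Both $K_0$-groups vanish. The generator $(r-i)/(r+i)$ of $K^1(\R)$ is sent to the Cayley transform of $ic_S(\xi)$, which is the Bott generator of $K^1(\R^n)$.
\end{proof}

\subsection{The Index Map}

\begin{theorem}\label{thm-main}
The map $\sigma_+\colon K_0(\cG^\sharp)\to K^0(T^*M)$ is an isomorphism, and
\[
T_\lambda(x)=\Ind_a(\sigma_+(x))
\]
for every $x\in K_0(\cG^\sharp)$ and every $\lambda\in[0,1]$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-G}, Lemma~\ref{lem-lift} applies to $\cG$, and $\sigma(\cG)=\Sigma$. By Proposition~\ref{prop-thom}, the map $\sigma_+$ is therefore an isomorphism, and $\sigma_-=-\sigma_+$. So for $\lambda>0$ the formula is \eqref{eq-connes}. For $\lambda=0$ it follows from Theorem~\ref{thm-smooth}.
\end{proof}

Together with Proposition~\ref{prop-heat} and Theorem~\ref{thm-elliptic}, this proves the second theorem of the introduction.

\begin{example}\label{ex-dirac}
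By Propositions~\ref{prop-G} and~\ref{prop-heat}, we may substitute $Q$ for $r$ in \eqref{eq-CM}. We obtain a class
\[
[D]=[e(Q)]-[\Pi_-]\in K_0(\cG^\sharp),
\]
and $\sigma_+[D]$ is the symbol class of $D$. The coefficient of $\epsilon$ in $e(Q)-\Pi_-$ is $e^{-Q^2}$ plus an odd element. Hence
\[
\operatorname{Index}(D)=T_0[D]=\Str_0(e^{-Q^2})
=\int_M\str_n\gamma(e^{-Q^2})(0,y)\,dy .
\]
When $M$ is oriented and even-dimensional, the last integral is the one that Getzler evaluates by Mehler's formula \cite[Ch.~4]{BGV92}. So his calculation is precisely the evaluation of the trace $T_0$ on the class $[D]$.
\end{example}

\section{Rescaled Bundles}\label{sec-obstruction}

In this section we shall prove that Theorem~\ref{thm-main} has no counterpart for algebras of sections of vector bundles.

\subsection{A General Obstruction}

\begin{definition}
A graded subalgebra $\cR\subseteq\cC$ is \emph{of bundle type} if it is stable under multiplication by $\lambda$, and by $C^\infty(M)$ on either side, and if $[f,\cR]\subseteq\lambda\cR$ for every $f\in C^\infty(M)$.
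\end{definition}

By a \emph{rescaled bundle} we mean a graded vector bundle over the tangent groupoid, equipped with an even bundle map to the pullback of $E\boxtimes E^*$ that is an isomorphism for $\lambda>0$, whose compactly supported sections form a subalgebra of $\cC$. That subalgebra is of bundle type, because $\lambda^{-1}(f(x)-f(y))$ extends to a smooth function on the tangent groupoid. The algebra $\cA$ is of bundle type for the same reason. The Clifford action plays no part in the next theorem, and $E$ may be any graded Hermitian bundle.

\begin{theorem}\label{thm-obstruction}
Let $\cR$ be of bundle type, and suppose that $\Str_\lambda(a)$ is bounded as $\lambda\to0$ for every $a\in\cR$. Let $x\in K_0(\cR^\sharp)$, and let $z=\sigma_+(x)-\sigma_-(x)$ be its symbol class. Then
\begin{equation}\label{eq-rank}
\Ind_a(z\cdot[W])=\rank(W)\cdot\Ind_a(z)
\end{equation}
for every vector bundle $W$ over $M$. Consequently $\ch(z)\in H_c^{2n}(T^*M;\mathbb Q)$.
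\end{theorem}

\begin{proof}
Write $x=[e]-[e_0]$, where $e_0$ is a scalar idempotent and $a=e-e_0$ has entries in $\cR^\sharp$. Represent $W$ by a projection matrix $p$ over $C^\infty(M)$. Let $a\otimes p$ be the matrix with entries $a_{ij}p_{kl}$, and put
\[
\tilde e=e_0\otimes1+a\otimes p .
\]
Since $e_0a+ae_0+a^2=a$, we have
\[
\tilde e^2-\tilde e=(a\otimes p)^2-a^2\otimes p .
\]
This has entries in $\lambda\cR^\sharp$, because $\cR$ is of bundle type.

For any $u$, put $r=u^2-u$ and $u'=3u^2-2u^3$. Then $u'-u=(1-2u)r$ and $u'^2-u'=r^2(4r-3)$. By iterating this substitution we obtain a matrix $e'$, congruent to $\tilde e$ modulo $\lambda\cR^\sharp$, such that $e'^2-e'$ has entries in $\lambda^{n+1}\cR^\sharp$. By Lemma~\ref{lem-lift}(i), applied to $\cC$, there is an idempotent $e''$ over $(\cC^\sharp)^+$ that is congruent to $e'$ modulo $\lambda^{n+1}\cC^\sharp$.

On both $\lambda\cR^\sharp$ and $\lambda^{n+1}\cC^\sharp$ the trace $T_\lambda$ is $O(\lambda)$. Since $\sum_kp_{kk}=\rank(W)$, we get
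\[
T_\lambda(e''-e_0\otimes1)=T_\lambda(a\otimes p)+O(\lambda)=\rank(W)\,T_\lambda(a)+O(\lambda).
\]
The symbol class of $[e'']-[e_0\otimes1]$ is $z\cdot[W]$. So by \eqref{eq-connes} the left-hand side is $\frac12\Ind_a(z\cdot[W])$, while $T_\lambda(a)=\frac12\Ind_a(z)$. Letting $\lambda\to0$ gives \eqref{eq-rank}.

Now apply the Atiyah--Singer formula \cite{AS68}
\begin{equation}\label{eq-AS}
\Ind_a(z)=(-1)^n\int_{T^*M}\ch(z)\Td(TM\otimes\C).
\end{equation}
The classes $\ch(W)-\rank(W)$ span the rational cohomology of $M$ in positive even degrees. By \eqref{eq-rank}, they all pair to zero with $\ch(z)\Td(TM\otimes\C)$. By Poincar\'e duality on $T^*M$, this product lies in degree $2n$, and hence so does $\ch(z)$.
\end{proof}

\begin{remark}
On an even-dimensional spin manifold, the symbol class of the spinor Dirac operator restricts to a generator of $K^0(T_y^*M)$. So its Chern character has a nonzero component in degree $n$, and by Theorem~\ref{thm-obstruction} no nonzero multiple of it comes from a rescaled bundle with bounded supertraces. In particular, $\cG$ is not of bundle type. It is the relation $[Q,f]=\lambda c(df)$ that allows $T_0$ to detect the Chern character of a twisting bundle.
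\end{remark}

\subsection{The Rescaled Spinor Bundle}

For the algebra of Higson and Yi we can determine the $K$-theory and the trace pairing completely.

\begin{theorem}\label{thm-euler}
Let $M$ be an even-dimensional spin manifold, and let $E=S$ be its spinor bundle. Then $K_0(\cA^\sharp)\cong K^0(T^*M)\oplus K^0(T^*M)$, and for every $\lambda\in[0,1]$,
\[
T_\lambda\bigl(K_0(\cA^\sharp)\bigr)=\tfrac12\chi(M)\,\Z .
\]
\end{theorem}

\begin{proof}
Here $C$ consists of scalars. So $\sigma(\cA)$ is the trivially graded algebra $\cS(T^*M)$, and the projections $\Pi_\pm$ split $\sigma(\cA)^\sharp$ into two copies of it. The first assertion follows from Lemma~\ref{lem-lift}. If $x$ corresponds to the pair $(z_+,z_-)$, then
\[
\sigma_\pm(x)=z_+\cdot[S^\pm]+z_-\cdot[S^\mp].
\]
So the symbol class of $x$ is $(z_+-z_-)\cdot([S^+]-[S^-])$. Up to sign, $\ch(S^+)-\ch(S^-)$ is the Euler class of $M$, which has top degree on $M$. By \eqref{eq-connes} and \eqref{eq-AS},
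\[
T_\lambda(x)=\pm\tfrac12\,\chi(M)\,m(z_+-z_-),
\]
where $m\colon K^0(T^*M)\to K^0(T_y^*M)\cong\Z$ is restriction to a fiber. The symbol class of the Dirac operator shows that $m$ is surjective.
\end{proof}

\begin{example}
On a K3 surface the Euler characteristic is $24$, and the Dirac operator has index $2$. So the traces of classes in $K_0(\cA^\sharp)$ are all multiples of $12$, and none of them is the index. The same holds for the compactly supported algebra of \cite{HY19}, since it maps to $\cA$.
\end{example}

\subsection{Concluding Remarks}

Higson and Yi suggested that Kasparov's Dirac element \cite{Kas88} might be relevant to their question. Theorem~\ref{thm-main} bears this out. If $E$ is the exterior algebra bundle, then $D$ is the de Rham operator and $C$ is the second Clifford action on forms, and these are the ingredients of Kasparov's element. Only the first Clifford action is rescaled in $\cG$. The second one remains visible in $\Sigma$, where it supplies the $K$-theory of $T^*M$ in the absence of a spin structure.

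We should also say what has not been done. We have not evaluated $T_0$ in terms of characteristic forms directly, beyond quoting Getzler's calculation for the classes in Example~\ref{ex-dirac}. For a general class its value is known from Theorem~\ref{thm-main} and the index theorem. We have not computed the cyclic cohomology of $\cG^\sharp$, nor have we treated Lie groupoids other than the tangent groupoid of a closed manifold.

\section{Appendix. The Heat Kernel}\label{sec-heat}

We shall now prove Proposition~\ref{prop-heat}, following the argument in \cite[Sec.~4.1]{BGV92}. The input is the asymptotic expansion of \cite[Thms.~2.26 and 2.30]{BGV92}. Put $x=\exp_yu$. For every $l$, and all sufficiently large $N$, the kernel of $e^{-sD^2}$ differs from
\[
\varphi(x,y)\,(4\pi s)^{-n/2}e^{-\|u\|^2/4s}J(u)^{-1/2}\,\tau_{x,y}\sum_{i=0}^Ns^i\Phi_i(u,y)
\]
by a remainder whose derivatives in $(x,y,s)$ up to order $l$ are $O(s^l)$. The coefficients are determined by $\Phi_0=1$ and the transport equations
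\begin{equation}\label{eq-transport}
\Bigl(i+\sum_ju_j\frac\partial{\partial u_j}\Bigr)\Phi_i=-J^{1/2}D^2J^{-1/2}\,\Phi_{i-1},
\end{equation}
written in the radial trivialization at $y$.

\begin{proof}[Proof of Proposition~\ref{prop-heat}]
Put $s=t\lambda^2$ and $u=\lambda X$. The $i$th term in the expansion defines an element of $\lambda^{2i}\cC$. By Borel's lemma and the remainder estimate, $e^{-tQ^2}$ lies in $\cC$, and its series is
\begin{equation}\label{eq-heat-series}
(4\pi t)^{-n/2}e^{-\|X\|^2/4t}J(\lambda X)^{-1/2}\sum_{i\ge0}t^i\Psi_i ,
\end{equation}
where $\Psi_i$ is the Taylor series in $\lambda$ of $\lambda^{2i}\Phi_i(\lambda X,y)$. The estimates are uniform for $t\in[1/2,3/2]$, so they may be integrated over that interval. The constant term of \eqref{eq-heat-series} gives the principal symbol $e^{-t\|\xi\|^2}$.

It remains to show that each $\Psi_i$ is admissible and fixed by $\alpha$. The coefficients of $\Psi_i$ are polynomials in $X$, and \eqref{eq-transport} becomes
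\[
\Bigl(i+\sum_jX_j\partial_j\Bigr)\Psi_i=-J(\lambda X)^{1/2}\,Q^2\,J(\lambda X)^{-1/2}\,\Psi_{i-1}.
\]
The proofs of Lemmas~\ref{lem-multipliers} and~\ref{lem-alpha} apply to series with polynomial coefficients. They show that the operator on the right preserves admissibility and commutes with $\alpha$. For $i\ge1$, the operator on the left multiplies each monomial in $X$ by a positive integer, so its inverse has the same two properties. Since $\Psi_0=1$, the result follows by induction on $i$.
\end{proof}

\begin{thebibliography}{HLLS23}

\bibitem[ABS64]{ABS64} M.~F. Atiyah, R.~Bott and A.~Shapiro. Clifford modules. \emph{Topology} 3, suppl.~1 (1964), 3--38.

\bibitem[AS68]{AS68} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators, III. \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem[BF86]{BF86} J.-M. Bismut and D.~S. Freed. The analysis of elliptic families, II. \emph{Comm. Math. Phys.} 107 (1986), 103--163.

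\bibitem[BF90]{BF90} J.~Block and J.~Fox. Asymptotic pseudodifferential operators and index theory. \emph{Contemp. Math.} 105 (1990), 1--32.

\bibitem[BGV92]{BGV92} N.~Berline, E.~Getzler and M.~Vergne. \emph{Heat Kernels and Dirac Operators}. Springer, 1992.

\bibitem[BH22]{BH22} M.~Braverman and A.~R. Haj Saeedi Sadegh. Deformation spaces, rescaled bundles and the Kirillov character formula. arXiv:2210.14359.

\bibitem[CM90]{CM90} A.~Connes and H.~Moscovici. Cyclic cohomology, the Novikov conjecture and hyperbolic groups. \emph{Topology} 29 (1990), 345--388.

\bibitem[Con94]{Con94} A.~Connes. \emph{Noncommutative Geometry}. Academic Press, 1994.

\bibitem[CR08]{CR08} P.~Carrillo Rouse. A Schwartz type algebra for the tangent groupoid. In \emph{$K$-Theory and Noncommutative Geometry}, 181--199. Eur. Math. Soc., 2008.

\bibitem[Fed96]{Fed96} B.~Fedosov. \emph{Deformation Quantization and Index Theory}. Akademie Verlag, 1996.

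\bibitem[Get83]{Get83} E.~Getzler. Pseudodifferential operators on supermanifolds and the Atiyah--Singer index theorem. \emph{Comm. Math. Phys.} 92 (1983), 163--178.

\bibitem[HKT98]{HKT98} N.~Higson, G.~Kasparov and J.~Trout. A Bott periodicity theorem for infinite dimensional Euclidean space. \emph{Adv. Math.} 135 (1998), 1--40.

\bibitem[HLLS23]{HLLS23} A.~R. Haj Saeedi Sadegh, S.~Liu, Y.~Loizides and J.~Sanchez. A fixed-point formula for Dirac operators on Lie groupoids. arXiv:2307.11061.

\bibitem[Hud23]{Hud23} D.~Hudson. Linear weightings and deformations of vector bundles. arXiv:2312.02457.

\bibitem[HY19]{HY19} N.~Higson and Z.~Yi. Spinors and the tangent groupoid. \emph{Doc. Math.} 24 (2019), 1677--1720. arXiv:1902.08351.

\bibitem[Kar78]{Kar78} M.~Karoubi. \emph{$K$-Theory: An Introduction}. Springer, 1978.

\bibitem[Kas88]{Kas88} G.~G. Kasparov. Equivariant $KK$-theory and the Novikov conjecture. \emph{Invent. Math.} 91 (1988), 147--201.

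\bibitem[Lan26]{Lan26} E.~Landi. An abstract index theorem via Rees algebras. arXiv:2608.30587.

\bibitem[LY20]{LY20} M.~Ludewig and Z.~Yi. A short proof of the localization formula for the loop space Chern character of spin manifolds. arXiv:2010.05892.

\bibitem[NT95]{NT95} R.~Nest and B.~Tsygan. Algebraic index theorem. \emph{Comm. Math. Phys.} 172 (1995), 223--262.

\end{thebibliography}

\end{document}
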